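\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Baff}{B_{\mathrm{aff}}}
\newcommand{\et}{\tilde e}
\newcommand{\ft}{\tilde f}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\E}[1]{E_{#1}^{(1)}}
\newcommand{\pair}[2]{\langle #1,h_{#2}\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of the Young wall realizations of level 1 highest weight and Fock space crystals in type E}
\author{Claude}
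\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Laurie's theorem that Young walls realize the level $1$ irreducible highest weight crystals and Fock space crystals in types $\E6$, $\E7$ and $\E8$, together with the right block property. The proof uses no drawings of crystal graphs, no tables of energies and no computer calculation. It also determines exactly when the right block property fails for the Fock space in type $\E8$.
\end{abstract}

\tableofcontents

\section{Introduction}

A crystal basis \cite{Kas91} records much of the structure of a representation of a quantum group in a coloured directed graph, and one would like to describe this graph by simple combinatorial objects. For quantum affine algebras there are two general descriptions in terms of a perfect crystal $B$. The path realization \cite{KKMMNN} presents the highest weight crystal $B(\lambda)$ by sequences in $B$. The wedge construction \cite{KMPY,Kas02} presents the Fock space crystal $B(\Fcal(\lambda))$ by sequences in the affinization $\Baff$.

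Young walls turn such sequences into stacks of coloured blocks. They were introduced by Kang \cite{Kang} for highest weight crystals of classical affine types, and used by Kang and Kwon \cite{KK} for Fock spaces. The exceptional types were treated by Fan, Han, Kang and Shin \cite{FHKS}, by Laurie \cite{Lau}, and by Han, Jin, Kang and Laurie \cite{HJKL}.

Laurie's theorem concerns types $\E6$, $\E7$ and $\E8$, and has three parts. Young columns realize $\Baff$; suitable Young walls realize $B(\lambda)$ and $B(\Fcal(\lambda))$; and these walls have the \emph{right block property}, with exceptions for the Fock space in type $\E8$. The first and third parts carry the difficulty. In \cite{Lau} the first is read off from crystal graphs with $27$, $56$ and $249$ vertices. The third is checked on all pairs of vertices in types $\E6$ and $\E7$. In type $\E8$ it is proved by classifying the classical components of $B\otimes B$ and running a shortest path computation in SageMath.

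In this paper we prove all three parts, for the same patterns and the same crystal operators, by means of three observations.
\begin{itemize}
\item A column whose weight has maximal norm can be reflected to a column with dominant weight, and there is essentially one such column. This identifies the columns without listing them.
\item The sign of the energy of a pair is governed by the dominance order on its two weights. This follows from one induction.
\item The top of a column is a $1$-Lipschitz function. In types $\E6$ and $\E7$ the right block property then becomes the triangle inequality. In type $\E8$ its place is taken by the fact that every real root is comparable with every multiple of $\delta$.
\end{itemize}
The only object to be inspected is the pattern itself, Table \ref{patterns}. We rely on the general theory of paths, Fock spaces and level zero representations, and on no result of \cite{Lau}.

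The patterns, the rules for the operators and the statements being reproved are Laurie's. In types $\E6$ and $\E7$ the patterns are full heaps in the sense of Green \cite{Green}, who showed that the ideals of a full heap form a crystal. Lemma \ref{count} adapts to type $\E8$ the local counting which underlies full heaps and minuscule heaps \cite{Stem}. Describing energy by an order on weights is a familiar idea from Lakshmibai--Seshadri paths \cite{Lit,LNSSS}, and these paths suggested Lemma \ref{zero}. In the minuscule types Proposition \ref{energy} is close to a description of the energy that is verified directly in \cite{Lau}. The passage from columns to walls is the standard one \cite{Kang,FHKS,Lau}.

Section \ref{prelim} fixes notation and states the results that we quote. Section \ref{perfect} treats the perfect crystals, their energy functions and the Young columns (Theorem \ref{columns}). Section \ref{highest} proves the right block property for reduced walls and the realization of $B(\lambda)$ (Theorem \ref{hwthm}). Section \ref{fock} proves the realization of $B(\Fcal(\lambda))$ (Theorem \ref{fockthm}) and a sharp form of its right block property.

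\section{Preliminaries}\label{prelim}

We use the standard notation $\alpha_i$, $h_i$, $\Lambda_i$ $(i\in I)$, and write $Q$ for the affine root lattice, $W$ for the affine Weyl group and $\delta=\sum a_i\alpha_i$ for the null root. Adjacency in the Dynkin diagram is denoted by $\sim$. The diagrams, and a level zero weight $\varpi$ which we fix throughout, are as follows.
\[
\begin{array}{c|l|l|l}
&\text{edges}&(a_0,a_1,\dots)&\varpi\\ \hline
\E6& 1\text{--}3\text{--}4\text{--}5\text{--}6,\ \ 0\text{--}2\text{--}4&(1,1,2,2,3,2,1)&\Lambda_1-\Lambda_0\\
\E7& 0\text{--}1\text{--}3\text{--}4\text{--}5\text{--}6\text{--}7,\ \ 2\text{--}4&(1,2,2,3,4,3,2,1)&\Lambda_7-\Lambda_0\\
\E8& 0\text{--}8\text{--}7\text{--}6\text{--}5\text{--}4\text{--}3\text{--}1,\ \ 2\text{--}4&(1,2,3,4,6,5,4,3,2)&\delta-\alpha_0
\end{array}
\]
We write $\nu\ge\mu$ if $\nu-\mu$ is a sum of simple roots. If $\gamma$ has level zero and $\gamma\notin\Z\delta$, then $\pair\gamma j>0$ for some $j$. The norm on level zero weights vanishes exactly on $\Z\delta$, and
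\begin{equation}\label{norm}
|\mu\pm\alpha_i|^2=|\mu|^2+2\pm2\pair\mu i .
\end{equation}
Put $\Ocal=W\varpi+\Z\delta$. In types $\E6$ and $\E7$ the weight $\varpi$ is minuscule, and in type $\E8$ the set $\Ocal$ consists of the real roots. Hence
\begin{equation}\label{short}
\{\mu\in\varpi+Q:\ |\mu|\le|\varpi|\}=
\begin{cases}\Ocal&\text{in types }\E6,\E7,\\ \Ocal\cup\Z\delta&\text{in type }\E8.\end{cases}
\end{equation}
For $\mu\in\Ocal$ we have $|\pair\mu i|\le1$, except that $\pair\mu i=\pm2$ for $\mu\in\pm\alpha_i+\Z\delta$ in type $\E8$.

\subsection{Crystals and energy functions}

On a tensor product $b\otimes a$, the operator $\ft_i$ acts on $b$ if $\varphi_i(b)>\varepsilon_i(a)$, and $\et_i$ acts on $b$ if $\varphi_i(b)\ge\varepsilon_i(a)$. Otherwise they act on $a$. We put $\varphi(b)=\sum\varphi_i(b)\Lambda_i$ and $\varepsilon(b)=\sum\varepsilon_i(b)\Lambda_i$.

Let $B$ be the crystal of the level zero fundamental module $W(\varpi)$. By \cite[\S5]{Kas02} this module is \emph{good}: it is finite dimensional and has a bar involution, a global basis and a simple crystal. In particular $B$ and $B\otimes B$ are connected \cite{AK}. Moreover, modulo $\delta$, its weights lie in $\varpi+Q$ and in the convex hull of $W\varpi$, and each weight in $W\varpi$ occurs once.

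The affinization $\Baff$ consists of symbols $z^nb$ with $b\in B$ and $n\in\Z$. Here $z$ adds $\delta$ to the weight, and $\ft_0$ lowers the exponent by one. We write $\bar b\in B$ for the image of $b\in\Baff$. The \emph{energy function} $H:\Baff\otimes\Baff\to\Z$ is constant on connected components and satisfies
\begin{equation}\label{Hdef}
H(z^mb\otimes z^na)=H(b\otimes a)+m-n,\qquad H(x\otimes x)=0\ \text{ if }\wt x\in\Ocal .
\end{equation}
These are the conventions of \cite{Kas02,Lau}. We write $\overline H$ for its restriction to $B\otimes B$, where $b$ is identified with $z^0b$.

\subsection{Paths and Fock spaces}

We shall see below that $B$ is one of the known perfect crystals of level $1$. Let $\lambda=\Lambda_j$ with $a_j=1$. A \emph{ground state sequence} of weight $\lambda$ is a sequence $(g_r)_{r\ge0}$ in $\Baff$ with
\begin{equation}\label{ground}
\varphi(g_0)=\lambda,\qquad \varphi(g_{r+1})=\varepsilon(g_r),\qquad H(g_{r+1}\otimes g_r)=1 .
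\end{equation}
It is unique up to an overall power of $z$.

Consider sequences $\cdots\otimes s_1\otimes s_0$ with $s_r=g_r$ for large $r$. The tensor product rule for them is the \emph{signature rule}. Replace each $s_r$ by $\varepsilon_i(s_r)$ signs $-$ followed by $\varphi_i(s_r)$ signs $+$, and repeatedly cancel adjacent pairs $+-$. Finitely many signs remain, and $\varepsilon_i$ and $\varphi_i$ count the remaining signs $-$ and $+$. The operator $\ft_i$ acts on the factor with the leftmost remaining $+$, and $\et_i$ on the factor with the rightmost remaining $-$. The weight is $\lambda+\sum_r(\wt s_r-\wt g_r)$. The same rule applies to sequences in $B$, with weights taken modulo $\delta$.

\begin{thm}[\cite{KKMMNN}]\label{paththm}
As a classical crystal, $B(\lambda)$ is isomorphic to the set of sequences $(p_r)$ in $B$ with $p_r=\bar g_r$ for large $r$. The highest weight element corresponds to $(\bar g_r)$.
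\end{thm}

\begin{thm}[\cite{KMPY,Kas02}]\label{wedgethm}
The crystal $B(\Fcal(\lambda))$ of the Fock space built from $W(\varpi)$ is the set of sequences $(s_r)$ in $\Baff$ with $s_r=g_r$ for large $r$ and $H(s_{r+1}\otimes s_r)>0$ for all $r$.
\end{thm}

\section{Level 1 perfect crystals in type E}\label{perfect}

\begin{lem}\label{Baff}
For each $\mu\in\Ocal$ there is one element $x_\mu\in\Baff$ of weight $\mu$, and
\[
\varphi_i(x_\mu)=\max(0,\pair\mu i),\qquad \varepsilon_i(x_\mu)=\max(0,-\pair\mu i).
\]
In types $\E6$ and $\E7$ there are no other elements. In type $\E8$ the other elements are $z^ny_i$ $(n\in\Z,\ i\in I)$, and the only arrows at $z^ny_i$ are
\[
x_{n\delta+\alpha_i}\xrightarrow{\ i\ }z^ny_i\xrightarrow{\ i\ }x_{n\delta-\alpha_i}.
\]
\end{lem}

\begin{proof}
All weights lie in the set \eqref{short}, so \eqref{norm} gives the assertions about $x_\mu$. An element of weight $0$ meets some $i$-arrow since $B$ is connected, so it is $y_i:=\ft_ix_{\alpha_i}$. For $j\ne i$, the $\{i,j\}$-component of $x_{\alpha_i}$ is a single $i$-string if $j\not\sim i$, and the adjoint crystal of type $A_2$ if $j\sim i$. In neither case does $y_i$ meet a $j$-arrow.
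\end{proof}

Thus $B$ is the crystal used in \cite{Lau}. In types $\E6$ and $\E7$ it is a minuscule crystal, which is well known to be perfect of level $1$ (see for example \cite{Hir}). In type $\E8$ it is the level $1$ perfect crystal of \cite{BFKL}, where $y_0$ is called $\emptyset$.

\subsection{Energy functions}

In type $\E8$, call a pair $(\mu,\nu)$ of real roots \emph{split} if $\mu=n\delta-\rho'$ and $\nu=n\delta+\rho$ for positive roots $\rho,\rho'$ such that no vertex of $\supp\rho$ is equal or adjacent to a vertex of $\supp\rho'$. In the other two types no pair is split.

\begin{prop}\label{energy}
Let $\mu,\nu\in\Ocal$.
\begin{enumerate}
\item[(a)] If $H(x_\mu\otimes x_\nu)\le0$, then $\nu\ge\mu$.
\item[(b)] If $\nu\ge\mu$ and $(\mu,\nu)$ is not split, then $H(x_\mu\otimes x_\nu)\le0$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\gamma=\nu-\mu$ and $k=H(x_\mu\otimes x_\nu)$. If $\gamma\in\Z\delta$, then $\gamma=-k\delta$ by \eqref{Hdef}. Otherwise choose $j$ with $\pair\gamma j>0$, so that $\pair\mu j<0$ or $\pair\nu j>0$. In the first case let $p=\varepsilon_j(x_\mu)$ and $p'=\varepsilon_j(x_\nu)$. Then $p'<p$, and since $\varphi_j(x_\mu)=0$ we have
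\[
\et_j^{\,p+p'}(x_\mu\otimes x_\nu)=x_{\mu'}\otimes x_{\nu'},\qquad \mu'=\mu+p\alpha_j,\quad \nu'=\nu+p'\alpha_j .
\]
In the second case apply $\ft_j$ as often as possible. On weights this is the same move, made on the pair $(-\nu,-\mu)$.

Each move preserves $k$ and subtracts a positive multiple of a simple root from $\gamma$. As $B$ is finite, only finitely many $\gamma$ are compatible with a given $k$. So after finitely many moves we reach $\gamma=-k\delta$. The original $\gamma$ is therefore at least $-k\delta$, which proves (a).

For (b) it suffices to show that a move preserves the hypothesis, and by symmetry we consider the first kind. The coefficient $\gamma_j$ of $\alpha_j$ in $\gamma$ is positive, because $\gamma\ge0$ and $\pair\gamma j>0$. Hence $\nu'\ge\mu'$ unless $\gamma_j=1$, $p=2$ and $p'=0$. In that event $\mu=n\delta-\alpha_j$ and $\pair\gamma j\ge2$, so $\gamma_i=0$ for all $i\sim j$. Then $\nu-n\delta=\gamma-\alpha_j$ is a positive root whose support avoids $j$ and its neighbours. This makes $(\mu,\nu)$ split, a contradiction.

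Finally suppose that $(\mu',\nu')=(n\delta-\rho',n\delta+\rho)$ is split. Since $\pair{\rho'}j=-p<0$, the vertex $j$ has a neighbour in $\supp\rho'$, so $j\notin\supp\rho$. As $\pair\rho j=\pair{\nu'}j\ge0$, no neighbour of $j$ lies in $\supp\rho$ either. Thus $\pair{\nu'}j=0$ and $\nu=\nu'$. But then $(\mu,\nu)=(n\delta-(\rho'+p\alpha_j),\,n\delta+\rho)$ is split, again a contradiction.
\end{proof}

The elements $z^ny_j$ need no separate calculation. For $b=z^ny_j$ put $b^-=\et_jb$ and $b^+=\ft_jb$. For $b=x_\mu$ put $b^\pm=b$.

\begin{lem}\label{zero}
For all $a,b\in\Baff$ we have $H(b\otimes a)=H(b^-\otimes a^+)$.
\end{lem}

\begin{proof}
We connect the two elements by arrows, omitting powers of $z$. If $a\ne x_{-\alpha_j}$ then $\et_j(y_j\otimes a)=x_{\alpha_j}\otimes a$. If $b\ne x_{\alpha_j}$ then $\ft_j(b\otimes y_j)=b\otimes x_{-\alpha_j}$. This covers all pairs except those in the string
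\[
x_{\alpha_j}\otimes y_j\xrightarrow{\ j\ }y_j\otimes y_j\xrightarrow{\ j\ }y_j\otimes x_{-\alpha_j}.
\]
For these, note that $\ft_i\ft_j\et_i(x_{\alpha_j}\otimes y_j)=x_{\alpha_j}\otimes x_{-\alpha_j}$ for any $i\sim j$.
\end{proof}

\subsection{Young column realizations}

We write Laurie's patterns in coordinates. A pattern is a vertical column of unit cubes, the \emph{layers}, which are indexed by $\Z$ and cut vertically into coloured blocks. Divide the cross-section into $w=4,6,12$ equal cells in types $\E6,\E7,\E8$ respectively. The cells lie in two rows; number them from left to right, each front cell before the cell behind it. Call the part of the column over cell $t$ \emph{track} $t$. Each $i$-block then fills $a_i$ consecutive tracks of one layer, and the half turn about the vertical axis is $t\mapsto\bar t=w+1-t$.

Put $N=w-2$. In the three types let $\tau$ be the diagram automorphism $(0\,6\,1)(2\,5\,3)$, $(0\,7)(1\,6)(3\,5)$ or the identity, of order $d=3,2,1$. Let $T$ be the half turn followed by a lift of $N$ layers. It takes $i$-blocks to $\tau(i)$-blocks. This rule and Table \ref{patterns} determine the pattern. We put $z=T^{-d}$, and call images under powers of $z$ \emph{translates}.

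\begin{table}[ht]
\centering\small
$\begin{array}{r|l|l|l}
\text{layer}&\E6&\E7&\E8\\ \hline
11&&&4[1,6]\ \ 6[7,10]\ \ 8[11,12]\\
10&&&2[1,3]\ \ 5[4,8]\ \ 7[9,11]\ \ 0[12]\\
9&&&4[1,6]\ \ 6[7,10]\ \ 8[11,12]\\
8&&&3[1,4]\ \ 5[5,9]\ \ 7[10,12]\\
7&&&1[1,2]\ \ 4[3,8]\ \ 6[9,12]\\
6&&&3[1,4]\ \ 2[5,7]\ \ 5[8,12]\\
5&&4[1,4]\ \ 6[5,6]&4[1,6]\ \ 4[7,12]\\
4&&2[1,2]\ \ 5[3,5]\ \ 7[6]&5[1,5]\ \ 2[6,8]\ \ 3[9,12]\\
3&3[1,2]\ \ 5[3,4]&4[1,4]\ \ 6[5,6]&6[1,4]\ \ 4[5,10]\ \ 1[11,12]\\
2&4[1,3]\ \ 6[4]&3[1,3]\ \ 5[4,6]&7[1,3]\ \ 5[4,8]\ \ 3[9,12]\\
1&2[1,2]\ \ 5[3,4]&1[1,2]\ \ 4[3,6]&8[1,2]\ \ 6[3,6]\ \ 4[7,12]\\
0&0[1]\ \ 4[2,4]&0[1]\ \ 3[2,4]\ \ 2[5,6]&0[1]\ \ 7[2,4]\ \ 5[5,9]\ \ 2[10,12]
\end{array}$
\caption{Layers $0$ to $N+1$. An entry $i[s,t]$ is an $i$-block on tracks $s,\dots,t$.}\label{patterns}
\end{table}

The following properties can be read from the table.
\begin{itemize}
\item[(P1)] Any $dN$ consecutive layers contain exactly $a_i$ blocks of colour $i$.
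\item[(P2)] No two consecutive layers are cut between the same two tracks. For $0\le\ell\le N$, layer $\ell$ is cut between tracks $\ell+1$ and $\ell+2$.
\item[(P3)] Fix $i$ and $\ell$. Take the $i$-blocks of layers $\ell\pm1$, and the blocks of layer $\ell$ with colour adjacent to $i$. They fall into groups of two kinds. A \emph{pair} is an $i$-block and the only block of layer $\ell$ that it touches. A \emph{diamond} consists of two blocks of layer $\ell$, one $i$-block above them and one below, where each $i$-block touches exactly these two blocks of layer $\ell$. The only exception is $i=4$, $\ell\equiv4,6\pmod{10}$ in type $\E8$.
\end{itemize}

A \emph{stack} is a nonempty set of blocks which is bounded above and has no empty space below any block. For a stack $C$, let $C(t)$ be its top layer on track $t$. If neighbouring values differed by two or more, then two consecutive layers would be cut at the same place. So (P2) gives
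\begin{equation}\label{lip}
|C(s)-C(t)|\le|s-t| .
\end{equation}
Let $L_\ell$ be the stack with constant height $\ell$. By (P2) there is also a stack $G$ with
\[
G(t)=t-2 .
\]
Let $u_0$ be the $0$-block in layer $0$. By \eqref{lip}, every stack omitting $u_0$ lies in $G$, and every stack containing $Tu_0$ contains $G$. Thus $u_0$ is the only block whose addition to $G$ gives a stack, and $Tu_0$ is the only block whose removal does.

Call a set of blocks in distinct layers a \emph{chain} if a stack containing one member contains all lower members. In types $\E6$ and $\E7$, the blocks of any colour $j$ with $a_j=1$ form a chain by \eqref{lip}, as they are $dN\ge w-1$ layers apart. In type $\E8$ the $2$-blocks form a chain, since consecutive ones are at least two layers and at most two tracks apart.

In type $\E8$ we need some more names. Write $i_\ell$ for the $i$-block of layer $\ell$ when there is only one. For $0\le k\le7$ let $u_k$ be the leftmost block of layer $k$, and $v_k$ the rightmost block of layer $10-k$. Both have colour $c_k$, where
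\[
(c_0,\dots,c_7)=(0,8,7,6,5,4,3,1).
\]
The block $u_k$ rests only on $u_{k-1}$ and on blocks of $G$ other than the $v_l$. The block $v_l$ lies in $G$, and supports no block of $G$ except $v_{l-1}$. Hence
\begin{equation}\label{ladder}
Z_{k,l}=(G\cup\{u_0,\dots,u_{k-1}\})\setminus\{v_0,\dots,v_{l-1}\}\qquad(0\le k,l\le8)
\end{equation}
is a stack. Put $Z_k=Z_{k,k}$, so that $Z_0=G$ and $Z_5=L_4\cup\{v_5\}$, and define
\[
D^+=L_4\setminus\{2_4\},\quad X^+=Z_5\setminus\{2_4\},\quad X^-=Z_5\cup\{2_6\},\quad D^-=L_5\cup\{2_6\}.
\]
The sets $D^\pm$ are stacks, while $X^\pm$ are not.

\begin{defn}[\cite{Lau}]
A \emph{Young column} is a stack or, in type $\E8$, a translate of $X^\pm$. A block is \emph{addable} or \emph{removable} if adding or removing it gives a Young column. The operator $\ft_i$ adds an addable $i$-block and $\et_i$ removes a removable one, the result being $0$ if there is none. In type $\E8$ two further rules apply.
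\begin{itemize}
\item[(R1)] Given two candidates, $\ft_i$ adds the higher and $\et_i$ removes the lower if $i\ne4$. The operator $\ft_4$ adds the one resting on a $5$-block, and $\et_4$ removes the one resting on a $3$-block.
\item[(R2)] Suppose that $C$ arises by adding an $i$-block in this way and has an addable $i$-block, or arises by removing an $i$-block in this way and has a removable $i$-block. Then $\et_jC=\ft_jC=0$ for $j\ne i$.
\end{itemize}
The functions $\varepsilon_i,\varphi_i$ are string lengths. We set $\wt G=\Lambda_0-\Lambda_{\tau(0)}$, and each added $i$-block subtracts $\alpha_i$ from the weight.
\end{defn}

The difference $\wt(zC)-\wt C$ does not depend on $C$, and taking $C=L_\ell$ in (P1) shows that it is $\delta$.

\begin{lem}\label{count}
Let $C$ be a stack. Let $A_i$ and $R_i$ be the numbers of $i$-blocks whose addition and removal, respectively, gives a stack. Then $\pair{\wt C}i=A_i-R_i$, unless the type is $\E8$, $i=4$ and $C$ is a translate of $D^\pm$.
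\end{lem}

\begin{proof}
Let $m_\ell$ be the number of blocks of $C$ in layer $\ell$ with colour adjacent to $i$, minus the number of $i$-blocks of $C$ in layers $\ell\pm1$. We claim that $m_\ell$ is the contribution of layer $\ell+1$ to $A_i$, minus the contribution of layer $\ell-1$ to $R_i$. This is immediate for each pair and each diamond in (P3).

For the exceptional case $\ell=4$, write $[u]=1$ if $u\in C$ and $[u]=0$ otherwise. Then
\[
m_4=[5_4]+[2_4]+[3_4]-[4_3]-[u_5]-[v_5].
\]
If $2_4\in C$, this is $([5_4]-[u_5])+([3_4]-[v_5])$, as claimed. If $2_4\notin C$, it is $[5_4]+[3_4]-[4_3]$. This is as claimed unless $5_4,3_4\in C$, which forces $C=D^+$. The case $\ell=6$ is the same upside down, with $D^-$ in place of $D^+$.

Therefore $\sum_\ell m_\ell=A_i-R_i$. By its definition, $\sum_\ell m_\ell$ decreases by $\pair{\alpha_j}i$ whenever a $j$-block is added. So does $\pair{\wt C}i$, and the two agree for $C=G$.
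\end{proof}

\begin{thm}\label{columns}
The Young columns form a crystal isomorphic to $\Baff$, and the isomorphism commutes with $z$. In particular, Young columns up to translation realize $B$.
\end{thm}

\begin{proof}
\emph{Step 1: reflections.} Let $C$ be a Young column and $k=\pair{\wt C}i$. If $k>0$ then $k$ blocks of colour $i$ can be added to $C$ one after another, and if $k<0$ then $-k$ can be removed. This follows from Lemma \ref{count}, except for $D^\pm$ with $i=4$ and for $X^\pm$. Those cases are covered by the sequence
\[
D^+\subset X^+\subset Z_5\subset X^-\subset D^-,
\]
whose weights are $\alpha_2+\alpha_4,\ \alpha_2,\ 0,\ -\alpha_2,\ -\alpha_2-\alpha_4$. So the set of weights of Young columns is $W$-stable.

\emph{Step 2: the weights.} By \eqref{lip} there are finitely many Young columns up to translation. Choose $C$ with $|\wt C|$ maximal. By Step 1 we may assume that $\pair{\wt C}i\ge0$ for $i\ne0$. Then \eqref{norm} shows that every removable block of $C$ has colour $0$. So $C$ is a stack, and it is the smallest stack containing its $0$-blocks.

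Translate $C$ so that its highest $0$-block is $u_0$. The smallest stack containing $u_0$ is $T^{-1}G$. It contains all layers below $-N$, and hence all lower $0$-blocks except $zu_0$ in type $\E8$. So $C=T^{-1}G$ in types $\E6$ and $\E7$. In type $\E8$ we have $C=T^{-1}G\cup\{zu_0\}$, since $T^{-1}G$ has norm zero. In each case $\wt C\in\varpi+\Z\delta$, by Lemma \ref{count}. Thus the set of weights of Young columns is exactly the set \eqref{short}.

\emph{Step 3: each $\mu\in\Ocal$ occurs once.} Let $C,C'$ be stacks of weight $\mu$. The stacks $C\cap C'$ and $C\cup C'$ have weights $\mu+\gamma$ and $\mu-\gamma$, where $\gamma$ is the sum of the simple roots given by the colours in $C\setminus C'$. Since $|\mu|$ is maximal, the parallelogram law gives $\gamma\in\Z\delta$. The blocks of some colour form a chain, and $C$ and $C'$ have equally many of them, hence the same ones. So $\gamma=0$ and $C=C'$.

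In type $\E8$ no stack has weight in $\pm\alpha_2+\Z\delta$. Indeed, Lemma \ref{count} would give $A_2\ge2$ or $R_2\ge2$, whereas the $2$-blocks form a chain. So these weights belong only to the translates of $X^\pm$.

\emph{Step 4: arrows.} By Step 1, \eqref{norm} and maximality of the norm, the column of weight $\mu\in\Ocal$ has an addable $i$-block exactly when $\pair\mu i>0$. It has a removable one exactly when $\pair\mu i<0$. In particular (R2) never applies to it. When $\pair\mu i=\pm1$ the resulting column is the unique one of weight $\mu\mp\alpha_i$. This agrees with Lemma \ref{Baff}, and finishes types $\E6$ and $\E7$.

\emph{Step 5: weight zero in type $\E8$.} By \eqref{ladder}, the columns of weights $\alpha_{c_k}$ and $-\alpha_{c_k}$ are $Z_{k,k+1}$ and $Z_{k+1,k}$. By Step 4 and Lemma \ref{count}, the first has exactly two addable $c_k$-blocks and the second exactly two removable ones. In both cases these are $u_k$ and $v_k$, and they lead to $Z_k$ and $Z_{k+1}$.

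Any column of weight $0$ is a stack, and adding a block gives a stack of weight $-\alpha_i$ with $i\ne2$. So the columns of weight $0$ are $Z_0,\dots,Z_8$. Rule (R1) selects $Z_k$ for $k\le4$ and $Z_{k+1}$ for $k\ge5$, both for $\ft_{c_k}$ and for $\et_{c_k}$. The remaining column $Z_5$ is $\ft_2X^+=\et_2X^-$. Thus each $Z_k$ is selected for exactly one colour, and (R2) removes its arrows of all other colours. Sending $Z_0,\dots,Z_8$ to $y_0,y_8,y_7,y_6,y_5,y_2,y_4,y_3,y_1$ completes the isomorphism.
\end{proof}

From now on we identify $\Baff$ with the set of Young columns.

\section{Level 1 irreducible highest weight crystals in type E}\label{highest}

The level $1$ dominant weights are $\lambda=\Lambda_{\tau^m(0)}$ with $0\le m<d$. Fix one, and put $g_r=T^{r+m}G$.

\begin{lem}\label{gs}
The sequence $(g_r)$ is a ground state sequence of weight $\lambda$.
\end{lem}

\begin{proof}
We have $\varphi(T^kG)=\Lambda_{\tau^k(0)}$ and $\varepsilon(T^kG)=\Lambda_{\tau^{k+1}(0)}$. It remains to check the energy condition in \eqref{ground}.

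In types $\E6$ and $\E7$ the block $T^{r+m+1}u_0$ lies in $g_r$ but not in $g_{r+1}$, and the blocks of its colour form a chain. So $\wt g_r\not\ge\wt g_{r+1}$. On the other hand, comparing heights gives $g_r\subseteq z^{-1}g_{r+1}$. Proposition \ref{energy} now gives $H(g_{r+1}\otimes g_r)=1$.

In type $\E8$ we have $g_r=z^{-r}y_0$, so by Lemma \ref{zero} the energy is $H(x_{\alpha_0-\delta}\otimes x_{-\alpha_0})$. It is positive because $-\alpha_0\not\ge\alpha_0-\delta$. It is at most $1$ because the pair $(\alpha_0-2\delta,-\alpha_0)$ has difference $2\varpi\ge0$, with connected support, and so is not split.
\end{proof}

The \emph{Young wall pattern} consists of copies of the column pattern, numbered $r=0,1,\dots$ from right to left, in which the colours of copy $r$ are changed by $\tau^{r+m}$. The \emph{ground state wall} has $G$ in every copy.

\begin{defn}[\cite{Lau}]
A \emph{Young wall} is a sequence $Y=(Y_r)$ of Young columns in these copies, with $Y_r=G$ for large $r$. It has the \emph{right block property} if $Y_{r+1}\subseteq Y_r$ for all $r$, as sets of positions.
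\end{defn}

With its new colours, $Y_r$ is a copy of the element $s_r=T^{r+m}Y_r$ of $\Baff$. So $Y\mapsto(s_r)$ is a bijection from Young walls to sequences in $\Baff$ that eventually agree with $(g_r)$. The maps $\et_i,\ft_i,\varepsilon_i,\varphi_i$ are defined on walls by the signature rule. The weight is $\lambda-\sum k_i\alpha_i$, where $k_i$ is the excess of $i$-blocks over the ground state wall. By Theorem \ref{columns}, the bijection respects all of these maps.

Let $|Y_r|_0$ be the excess of $0$-blocks in column $r$, and put
\[
\Delta_r(Y)=\overline H(\bar s_{r+1}\otimes\bar s_r)-\overline H(\bar g_{r+1}\otimes\bar g_r)+|Y_r|_0-|Y_{r+1}|_0 .
\]
The wall is \emph{reduced} if $\Delta_r(Y)=0$ for all $r$, and $\Ycal(\lambda)$ denotes the set of reduced walls. Each added $0$-block lowers the exponent of $z$ by one, so \eqref{Hdef} and Lemma \ref{gs} give
\begin{equation}\label{defect}
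\Delta_r(Y)=H(s_{r+1}\otimes s_r)-1 .
\end{equation}

\begin{prop}\label{rb}
If $H(b\otimes a)=1$, then $T^{-1}b\subseteq a$. Hence reduced walls have the right block property, and contain the ground state wall.
\end{prop}

\begin{proof}[Proof in types $\E6$ and $\E7$]
Proposition \ref{energy}(b) shows that $a\not\subseteq b$, so $b(t)\le a(t)-1$ for some $t$. For every track $s$, \eqref{lip} gives
\[
b(\bar s)\le a(s)-1+|s-t|+|t-\bar s|\le a(s)-1+(w-1)=a(s)+N .
\]
Here we used $|s-t|+|t-\bar s|=\max(|s-\bar s|,|t-\bar t|)$. Since $(T^{-1}b)(s)=b(\bar s)-N$, we are done.
\end{proof}

\begin{proof}[Proof in type $\E8$]
Now $T^{-1}=z$. Arrows add blocks, so it suffices to find a directed path from $zb$ to $a$.

For a real root $\beta$, each $\beta-n\delta$ is a root, and so is positive or negative. Hence $\beta$ lies in a \emph{zone} $n\delta<\beta<(n+1)\delta$. We first note:
\begin{itemize}
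\item[$(*)$] if $\beta\ge\beta'$ lie in the same zone, there is a directed path from $x_\beta$ to $x_{\beta'}$.
\end{itemize}
Indeed, if $\beta\ne\beta'$ choose $j$ with $\pair{\beta-\beta'}j>0$. Then $\beta-\beta'\ge\alpha_j$, and one of $\ft_jx_\beta$ and $\et_jx_{\beta'}$ is nonzero. Its weight lies between $\beta'$ and $\beta$, so $(*)$ follows by induction.

Suppose that $b=x_\mu$ and $a=x_\nu$. By Proposition \ref{energy}(b), either $(\mu,\nu)$ is split or $\nu\not\ge\mu$. If $(\mu,\nu)=(n\delta-\rho',n\delta+\rho)$ is split, then $\rho$ and $\rho'$ have disjoint supports. Neither has full support, so both are less than $\delta$, and therefore $\rho+\rho'\le\delta$. Thus $n\delta<\nu\le\mu+\delta<(n+1)\delta$, and $(*)$ applies.

If $\nu\not\ge\mu$, translate so that $\beta=\mu+\delta$ satisfies $0<\beta<\delta$. Then $\nu=-\rho$ is negative, and $\beta+\rho\not\le\delta$. Also $\beta+\rho\le2\delta$, by Proposition \ref{energy}(a) applied to $z^{-1}b\otimes a$. If $\rho<\delta$, the supports of $\beta$ and $\rho$ must share a vertex $j$, and $(*)$ gives a path through the weights
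\[
\beta,\ \ \alpha_j,\ \ 0,\ \ -\alpha_j,\ \ \nu .
\]
If $\rho>\delta$, choose $j\in\supp\beta$ and $k\in\supp(\rho-\delta)$. Then $\alpha_j+\alpha_k\le\beta+\rho-\delta\le\delta$, and $(*)$ gives a path through the weights
\[
\beta,\ \ \alpha_j,\ \ 0,\ \ -\alpha_j,\ \ \alpha_k-\delta,\ \ -\delta,\ \ -\alpha_k-\delta,\ \ \nu .
\]

For general $a$ and $b$, Lemma \ref{zero} and the case just treated give a path from $zb^-$ to $a^+$. It has positive length, since $zb^-=a^+$ would give energy $-1$. If $b\ne b^-$, the only arrow out of $zb^-$ goes to $zb$. If $a\ne a^+$, the only arrow into $a^+$ comes from $a$. So the path contains a path from $zb$ to $a$.
\end{proof}

\begin{lem}\label{closed}
Whenever $\et_i$ or $\ft_i$ acts nontrivially on a Young wall, it preserves every $\Delta_r$.
\end{lem}

\begin{proof}
Suppose that $\ft_i$ acts on column $r$. The signature rule gives $\varphi_i(s_{r+1})\le\varepsilon_i(s_r)$, and $\varphi_i(s_r)>\varepsilon_i(s_{r-1})$ if $r>0$. So each of $s_{r+1}\otimes s_r$ and $s_r\otimes s_{r-1}$ changes by an application of $\ft_i$, which preserves $H$. The operator $\et_i$ is inverse to $\ft_i$.
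\end{proof}

\begin{thm}\label{hwthm}
The reduced Young walls form an affine crystal $\Ycal(\lambda)$ isomorphic to $B(\lambda)$. The ground state wall corresponds to the highest weight element.
\end{thm}

\begin{proof}
By Lemma \ref{closed}, $\Ycal(\lambda)$ is closed under the operators. Let $(p_r)$ be a sequence in $B$ which eventually agrees with $(\bar g_r)$. By \eqref{Hdef} and descending induction on $r$, it has a unique lift $(s_r)$ which eventually agrees with $(g_r)$ and has every $H(s_{r+1}\otimes s_r)=1$. So $Y\mapsto(\bar s_r)$ is a bijection from $\Ycal(\lambda)$ to the crystal of Theorem \ref{paththm}, and it respects the signature rule. The affine weights agree at the highest weight element. They therefore agree everywhere, since $B(\lambda)$ is connected.
\end{proof}

\section{Fock space crystals in type E}\label{fock}

Let $\Zcal(\lambda)$ be the set of Young walls with $H(s_{r+1}\otimes s_r)>0$ for all $r$. By \eqref{defect}, this is the condition $\Delta_r(Y)\ge0$ on numbers of $0$-blocks.

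\begin{thm}\label{fockthm}
The set $\Zcal(\lambda)$ is an affine crystal isomorphic to $B(\Fcal(\lambda))$. The ground state wall corresponds to the ground state sequence.
\end{thm}

\begin{proof}
Lemma \ref{closed} shows that $\Zcal(\lambda)$ is closed under the operators. By Theorem \ref{columns} and Lemma \ref{gs}, the map $Y\mapsto(s_r)$ identifies it with the crystal of Theorem \ref{wedgethm}.
\end{proof}

Applying $z$ to column $r$ lowers $\Delta_r$ by one and raises $\Delta_{r-1}$ by one. So the reduced walls are exactly those walls of $\Zcal(\lambda)$ which leave $\Zcal(\lambda)$ when $z$ is applied to any one column.

\subsection{The structure of the walls in \texorpdfstring{$\Zcal(\lambda)$}{Z(lambda)}}

\begin{lem}\label{shift}
Let $C$ be a Young column and $k\ge1$. Then $z^kC\subseteq C$, unless the type is $\E8$, $k=1$ and $C$ is a translate of $G$.
\end{lem}

\begin{proof}
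This is clear for $X^\pm$, which lie between $L_3$ and $L_6$. For a stack it follows from \eqref{lip} if $kdN\ge w-1$. That leaves $k=1$ in type $\E8$, where $(zC)(t)=C(\bar t)-10$. By \eqref{lip}, a failure forces $C$ to have constant slope $\pm1$. After translating, we may assume that the slope is $1$. Then layer $C(2)$ begins with a block of width one, so $C(2)\equiv0\pmod{20}$ and $C$ is a translate of $G$.
\end{proof}

\begin{prop}\label{fockrb}
Let $Y\in\Zcal(\lambda)$. In types $\E6$ and $\E7$ it has the right block property. In type $\E8$, the inclusion $Y_{r+1}\subseteq Y_r$ fails exactly when $Y_{r+1}$ is a translate of $G$ and $Y_r=TY_{r+1}$. In that case $H(s_{r+1}\otimes s_r)=2$.
\end{prop}

\begin{proof}
Write $b=s_{r+1}$, $a=s_r$ and $H(b\otimes a)=k+1$. We must decide whether $T^{-1}b\subseteq a$. Proposition \ref{rb}, applied to $z^{-k}b\otimes a$, shows that $C=T^{-1}z^{-k}b$ lies in $a$. Thus $T^{-1}b=z^kC\subseteq C\subseteq a$, outside the exceptional case of Lemma \ref{shift}.

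In that case $k=1$, and $b=C$ is a translate of $G$ contained in $a$. Then $zb\subseteq za\subseteq a$ unless $a$ is also a translate of $G$. If it is, then $a=b$, because $H(G\otimes G)=2$ by Lemma \ref{gs}. Conversely $zG\not\subseteq G$, since $zG$ contains $u_0$.
\end{proof}

\begin{cor}\label{built}
A wall $Y\in\Zcal(\lambda)$ contains the ground state wall, unless the type is $\E8$ and $Y_r=TG$ for some $r$.
\end{cor}

\begin{proof}
Use descending induction on $r$. Suppose that $G\subseteq Y_{r+1}\not\subseteq Y_r$. Then $Y_{r+1}=T^nG$ and $Y_r=T^{n+1}G$, where $n\ge0$ by comparing weights. Lemma \ref{shift} gives $G\subseteq Y_r$ unless $n=0$.
\end{proof}

\begin{rmk}
In type $\E8$, \cite[\S5.1]{Lau} proves the inclusion $Y_{r+1}\subseteq Y_r$ when the energy is not $2$, and lists four kinds of pair for which it may fail. Proposition \ref{fockrb} shows that only one of them does. The exception in Corollary \ref{built} is necessary: the wall with $Y_0=TG$ and $Y_r=G$ for $r>0$ lies in $\Zcal(\Lambda_0)$ and does not contain $G$ in column $0$. It should be added to the passing statement in \cite[\S5.1]{Lau} that all walls of $\Zcal(\Lambda_0)$ are built on the ground state wall. The realization theorems are not affected.
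\end{rmk}

\end{document}
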